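\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,breaklinks]{hyperref}

\newcommand{\ch}{\mathbf{1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\del}{\delta}

\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defns}[thm]{Definitions}
\newtheorem{rem}[thm]{Remark}
\newtheorem{rems}[thm]{Remarks}

\begin{document}

\title[The projective line is affinely prime]
{A short proof that the projective line is affinely prime}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Furstenberg, Glasner and Weiss showed that $PSL(2,\R)$ has only one nontrivial irreducible action on a compact convex set. Their main theorem says that the images under this group of any non-constant real continuous function on the projective line, together with the constants, span a dense subspace. We give a short proof of this theorem which uses no Fourier analysis and no complex scalars. After smoothing the function and sending its minimum point to infinity, one obtains a probability density on the line, and the dilates of this density form an approximate identity.
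\end{abstract}

\maketitle

\section*{}

A group acting on a compact space also acts, by affine maps, on the probability measures on that space. One may ask whether this second action has any affine quotients besides itself and a point. For $PSL(2,\R)$ acting on the projective line $\PP^1$, Furstenberg, Glasner and Weiss \cite[Theorem 2.1]{FGW} proved that it has none. In dual terms, a closed invariant space of real continuous functions on $\PP^1$ which properly contains the constants is the space of all such functions. Together with Furstenberg's description of the boundary of the group \cite{F}, this implies that all nontrivial irreducible affine actions of $PSL(2,\R)$ are isomorphic.

The proof in \cite{FGW} takes place on the unit circle. The invariant space is complexified, and a non-zero Fourier coefficient provides one character in it. Differentiation along a one-parameter subgroup, repeated inductively, provides further characters. The density of trigonometric polynomials then leaves three possibilities, of which two (the analytic and the anti-analytic functions) are excluded for real spaces. The complex form of the result goes back to the classification by Nagel and Rudin of the M\"obius invariant function spaces on spheres in $\C^n$; see \cite{NR} and \cite[Chapter 13]{R}.

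We replace all of these steps by one observation. A smooth function is flat to second order at a minimum. So if the minimum value is subtracted and the minimum point is sent to infinity, the result is a non-negative function on $\R$ which decays like $x^{-2}$. Its normalized dilates form an approximate identity lying in the invariant space, and the theorem follows at once. Smoothing by convolution is a standard device, and so is the use of an approximate identity to span a function space by translates and dilates; for density theorems of this kind see \cite{K} and \cite{PS}. What we add is the choice of the point at infinity, which supplies both the integrability and the non-zero integral that this method needs. We have not found this step in the literature.

The first section contains the definitions and the passage between the two forms of the theorem. The new proof is in the second section, and its analytic part can be read on its own. In the last section we deduce, for completeness, the uniqueness of the irreducible affine action.

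\section{Affine systems and the linear Stone-Weierstrass property}

The material of this section is from \cite{FGW}. By a \emph{system} $(X,G)$ we mean a continuous action of a topological group $G$ on a nonempty compact metrizable space $X$. It is \emph{nontrivial} if $X$ is not a single point. We write $C(X)$ for the real continuous functions on $X$ with the supremum norm, and put $f^g(x)=f(gx)$. An \emph{affine system} is a system $(Q,G)$ in which $Q$ is a convex subset of a Hausdorff locally convex space and $G$ acts by affine maps. An \emph{affine homomorphism} is a continuous, affine, equivariant map between affine systems. The basic example of an affine system is the set $M(X)$ of probability measures on a system $X$, with the weak$^*$ topology. Recall that convex combinations of point masses are dense in $M(X)$.

\begin{defns}
\begin{enumerate}
\item
The system $(X,G)$ is \emph{affinely prime} if every affine homomorphism of $M(X)$ onto a nontrivial affine system is injective.
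\item
For $f\in C(X)$, let $V_f$ be the smallest closed $G$-invariant subspace of $C(X)$ containing $f$ and $\ch$; it is the closed span of $\ch$ and the functions $f^g$. The system has the \emph{linear Stone-Weierstrass property} (LSW) if $V_f=C(X)$ whenever $f$ is not constant.
\item
An affine system $Q$ is \emph{irreducible} if its only nonempty closed convex invariant subset is $Q$.
\end{enumerate}
\end{defns}

The following duality is \cite[Proposition 1.9]{FGW}. We include its proof.

\begin{prop}\label{dual}
For any system $(X,G)$, the LSW property is equivalent to being affinely prime.
\end{prop}

\begin{proof}
Assume LSW, and let $\pi:M(X)\to Q$ be an affine homomorphism onto a nontrivial affine system. Choose a continuous linear functional $\ell$ which is not constant on $Q$, and put $f(x)=\ell(\pi(\del_x))$. Then
$$
\int f^g\,d\mu=\ell(g\pi(\mu)),\qquad g\in G,\ \mu\in M(X),
$$
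since both sides are continuous and affine in $\mu$ and they agree on point masses. In particular $f$ is not constant. If $\pi(\mu)=\pi(\nu)$, then $\mu$ and $\nu$ agree on $V_f=C(X)$, so $\mu=\nu$.

Conversely, let $f$ be non-constant with $V_f\ne C(X)$. Restriction of functionals to $V_f$ is an affine homomorphism of $M(X)$ onto a nontrivial affine system in $V_f^*$, taken with the weak$^*$ topology. By the Hahn-Banach theorem some non-zero signed measure annihilates $V_f$. Its total mass is zero, so it is a multiple of $\mu-\nu$ for two distinct $\mu,\nu\in M(X)$, and these have the same restriction.
\end{proof}

\section{The group $PSL(2,\R)$ acting on the projective line}

From now on $G=PSL(2,\R)$, acting on $\PP^1=\R\cup\{\infty\}$ by
$$
x\mapsto\frac{ax+b}{cx+d},\qquad ad-bc>0.
$$
The map $x\mapsto (x-i)/(x+i)$ identifies this with the action on $S^1$ of the M\"obius group of the unit disc. Members of $C(\PP^1)$ are bounded and uniformly continuous on $\R$. We regard the space $C_c(\R)$ of compactly supported continuous functions as a subspace of $C(\PP^1)$.

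\begin{thm}[Furstenberg, Glasner and Weiss]\label{main}
The action of $G$ on $\PP^1$ has the LSW property. Equivalently, it is affinely prime.
\end{thm}

\begin{proof}
Let $f\in C(\PP^1)$ be non-constant and put $V=V_f$. Note first that
\begin{equation}\label{conv}
v*h\in V\qquad\text{for all } v\in V,\ h\in C_c(\R).
\end{equation}
Indeed, the Riemann sums for $(v*h)(x)=\int v(x-y)h(y)\,dy$ are linear combinations of translates of $v$, and they converge uniformly in $x$ because $v$ is bounded and uniformly continuous.

Replacing $f$ by $\pm(f-f(\infty))$, we may assume that $f(\infty)=0$ and that $f<0$ on some open interval $I$. Take a non-zero smooth $\rho\ge0$ with compact support in $-I$. Then $u=f*\rho\in V$ is smooth on $\R$, and $u(0)<0=u(\infty)$. Hence $u$ attains its minimum at a point $p\in\R$. The map $x\mapsto p-1/x$ belongs to $G$, so the function
$$
k(x)=u(p-1/x)-u(p)
$$
belongs to $V$. It is continuous, non-negative and not identically zero. Since $u'(p)=0$, Taylor's formula gives $k(x)=O(x^{-2})$ as $|x|\to\infty$. Thus $0<\int_\R k<\infty$, and after multiplying $k$ by a constant we have $\int_\R k=1$.

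The functions $k_n(x)=nk(nx)$ also belong to $V$, and they form an approximate identity: for $h\in C_c(\R)$, dominated convergence gives
$$
\|k_n*h-h\|\le\int_\R k(y)\,\sup_{x\in\R}|h(x-y/n)-h(x)|\,dy\longrightarrow0 .
$$
By \eqref{conv} it follows that $h\in V$. So $V$ contains $C_c(\R)+\R\ch$, which is dense in $C(\PP^1)$. This proves LSW, and the second assertion is Proposition \ref{dual}.
\end{proof}

\begin{rems}
\begin{enumerate}
\item
For $k(x)=1/\pi(1+x^2)$ the last paragraph is the usual proof that a Poisson integral converges to its boundary values. The argument shows that every non-constant $f$ yields a kernel which can play the same role.
\item
That the functions are real is used in taking a minimum. It has to be used somewhere, since the disc algebra is a proper closed invariant subspace of $C(S^1,\C)$.
\item
The proof also controls the signs of the coefficients. Let $f\in C^2(\PP^1)$ be non-constant with minimum $0$. Then every non-negative function in $C(\PP^1)$ is a uniform limit of linear combinations of the $f^g$ with \emph{non-negative} coefficients. To see this, take for $k$ a positive multiple of $f^g$, where $f(g\infty)=0$. For $0\le h\in C_c(\R)$ the Riemann sums for $k_n*h$ have non-negative coefficients. By invariance we can therefore approximate every non-negative function which vanishes on an open arc, and any non-negative function is a sum of two of these.
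\end{enumerate}
\end{rems}

\section{Irreducible affine systems of $PSL(2,\R)$}

We now recover \cite[Corollary 2.2]{FGW}. The deduction is the familiar one, based on Furstenberg's fixed point argument \cite{F}; see also \cite{Gl}. It uses two classical facts about a nonempty compact convex set $Q$ in a Hausdorff locally convex space. A commuting family of continuous affine self-maps of $Q$ has a common fixed point (the Markov-Kakutani theorem, \cite[V.10.6]{DS}). Every probability measure on $Q$ has a barycenter in $Q$, which depends continuously and affinely on the measure \cite[Section 1]{P}.

\begin{cor}\label{unique}
Up to affine isomorphism, $G$ has exactly one nontrivial irreducible affine system, namely $M(\PP^1)$.
\end{cor}

\begin{proof}
By transitivity, a nonempty closed convex invariant subset of $M(\PP^1)$ contains a measure with no atom at $\infty$. The images of this measure under $x\mapsto x/n$ tend to $\del_0$. The subset therefore contains all point masses, and so it is $M(\PP^1)$. Thus $M(\PP^1)$ is irreducible.

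Now let $Q$ be a nontrivial irreducible affine system. The points of $Q$ fixed by all translations $x\mapsto x+b$ form a nonempty compact convex set. The dilations $x\mapsto ax$, $a>0$, preserve this set and so have a common fixed point $q$ in it. Then $q$ is fixed by the whole stabilizer of $\infty$, and $\phi(g\infty)=gq$ defines a continuous equivariant map $\phi:\PP^1\to Q$. Sending $\mu$ to the barycenter of $\phi_*\mu$ gives an affine homomorphism $M(\PP^1)\to Q$. It is onto because $Q$ is irreducible, and it is injective by Theorem \ref{main}.
\end{proof}

\begin{rem}
In \cite[Section 3]{FGW} each non-constant bounded harmonic function on the disc is shown to generate a nontrivial irreducible affine system in $L^\infty(G)$. That construction does not depend on Theorem \ref{main}. The conclusion drawn there, that all these systems are isomorphic, is a special case of Corollary \ref{unique}.
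\end{rem}

\end{document}
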